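\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sq}{\mathfrak{S}}

\begin{document}

\title[Daher's theorem without duality]{Daher's theorem for the discrete framework of interpolation, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Corr\^ea \cite{Co} extended Daher's theorem on uniform homeomorphisms between spheres to the discrete framework of interpolation of \cite{LL}. We give a short proof which uses no duality and assumes only that the sequence structures are uniformly convex. The particular map proposed in \cite{Co} need not preserve spheres, and we replace it by one that does.
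\end{abstract}

\maketitle

\section{Introduction}

The following theorem is due to M. Daher \cite{Da} and, independently, to N. Kalton (see \cite[Chapter 9]{BL}).

\begin{theorem}[Daher]
The complex interpolation spaces $X_\theta$, $0<\theta<1$, of a regular couple of uniformly convex Banach spaces have mutually uniformly homeomorphic unit spheres.
\end{theorem}

The homeomorphism takes the analytic function of least norm with a given value at one point and evaluates it at another. For applications and recent developments see \cite{CFGT}.

Corr\^ea \cite[Theorem 5.6]{Co} stated a version of this theorem for the spaces $\X_z^{(2)}$, $0<\Real z<1$, which the method of Lindemulder and Lorist \cite{LL} attaches to two sequence structures. His hypothesis is that of a \emph{Daher couple}: the couple is regular, and both structures are uniformly convex, reflection invariant and Ces\`aro convergent. His argument computes the dual spaces isometrically, builds an analytic function from an optimal representation of a norming functional, and applies the maximum principle.

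That statement needs a correction. It asserts that the spheres are uniformly homeomorphic, and that a specific map is a uniform homeomorphism between them. \emph{The second assertion is false}: for a one-dimensional Daher couple the map can vanish identically (Section \ref{sec:example}). Since the first assertion is deduced from the second, it needs a new proof as well.

Our goal is to give a short one. We show in Theorem \ref{thm:main} that if the two structures are uniformly convex, then the spheres of $\X_z^{(2)}$ and $\X_w^{(2)}$ are uniformly homeomorphic for all $z,w$ in the strip. The other three hypotheses are not needed. Up to equivalent norms, the map is still the evaluation of an optimal function, but that function is taken in a different space. In Section \ref{sec:final} we add that one uniformly convex structure suffices, a case left unsettled in \cite[Section 6]{Co}.

The proof rests on two observations. The spaces $\X_z^{(2)}$ are the eigenspaces of the shift on a single uniformly convex space. And an analytic eigenvector which is optimal at one point of a disc is optimal at all of them, as one sees by forming a convex combination whose coefficient is a ratio of Poisson kernels. No dual space, reiteration theorem or earlier form of Daher's theorem is used.

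Several ingredients are borrowed. The use of optimal functions and the midpoint estimate in Theorem \ref{thm:main} are Daher's; the estimate is also \cite[Theorem 5.5]{Co}. The first observation restates the equivalence between the two forms of the Lions--Peetre mean method \cite{LP}, which for sequence structures and real parameters is \cite[Theorem 3.12]{LL}. Our function space is modelled on complex interpolation of families \cite{CCRSW}, where the analogue of Lemma \ref{lem:optimal} comes from duality. Finally, the multiplier $(\zeta-\lambda)(1-\bar\lambda\zeta)/\zeta$, positive on the circle, is a classical device in extremal problems, for instance in Lempert's theory of stationary discs \cite{Le}.

\section{The discrete framework for interpolation}

All spaces are complex, and $S_Z$ is the unit sphere of $Z$. We use the standard facts that uniform convexity passes to subspaces, to quotients, to the $\ell_2$-sum of two spaces, and from $Z$ to the Bochner space $L^2(\nu;Z)$ (for the last two see \cite{Day}).

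A \emph{sequence structure} on a Banach space $X$ is a Banach space $\Sq$ of sequences $\Z\to X$, with translation invariant norm, such that $\ell^1(\Z;X)\subset\Sq\subset\ell^\infty(\Z;X)$ contractively. Fix a compatible couple $(X_0,X_1)$ and sequence structures $\Sq_j$ on $X_j$. For $j=0,1$ put
\[
A_j=\{a:(e^{jk}a_k)_k\in\Sq_j\},\qquad \|a\|_{A_j}=\|(e^{jk}a_k)_k\|_{\Sq_j}.
\]
Both spaces embed continuously in $(X_0+X_1)^{\Z}$, so we may form the Banach spaces $H=A_0\cap A_1$ and $K=A_0+A_1$, with
\[
\|a\|_H^2=\|a\|_{A_0}^2+\|a\|_{A_1}^2,\qquad
\|u\|_K^2=\inf_{u=p+q}\big(\|p\|_{A_0}^2+\|q\|_{A_1}^2\big).
\]

Let $\St=\{z\in\C:0<\Real z<1\}$. Since $\|a_k\|_{X_j}\le e^{-jk}\|a\|_{A_j}$, for $z\in\St$ the formula
\[
\delta_z a=\sum_{k\in\Z}e^{kz}a_k
\]
defines a bounded operator $H\to X_0+X_1$. The interpolation space $\X_z^{(2)}$ is its range, with the quotient norm $\|\cdot\|_{z,2}$. This is the definition of \cite{Co}, after the substitution $x_k=e^{kz}a_k$.

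The shift $(Ta)_k=a_{k-1}$ satisfies $\|T^na\|_{A_j}=e^{jn}\|a\|_{A_j}$ for all $n\in\Z$. In particular it is bounded on $K$. Let
\[
E_z=\{u\in K:Tu=e^zu\}.
\]

\begin{lemma}\label{lem:eigen}
For $z\in\St$, the formula $J_za=\sum_{n\in\Z}e^{-nz}T^na$ defines a bounded operator from $H$ onto $E_z$, which induces an isomorphism of $\X_z^{(2)}$ onto $E_z$. For each $a\in H$, the map $z\mapsto J_za$ is analytic from $\St$ to $K$.
\end{lemma}

\begin{proof}
Put $R=e^{-z}T$, so that $\|R^n\|_{A_j\to A_j}\le e^{n(j-\Real z)}$. The series
\[
\sum_{n\ge0}R^n=(I-R)^{-1}\ \text{ on }A_0,\qquad
\sum_{n<0}R^n=-(I-R)^{-1}\ \text{ on }A_1
\]
converge in operator norm, locally uniformly in $z$. Hence $J_z:H\to K$ is bounded and analytic in $z$, and $(I-R)J_za=a-a=0$, that is, $J_za\in E_z$.

Let $u=p+q\in E_z$, with $p\in A_0$ and $q\in A_1$. Then $a=(I-R)p=-(I-R)q$ belongs to $H$, and $J_za=p+q=u$. So $J_z$ is onto. Finally, $(J_za)_k=e^{-kz}\delta_za$ for every $k$, so $\ker J_z=\ker\delta_z$, and the open mapping theorem applies.
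\end{proof}

\section{Optimal representations}

In this section and the next, $\Sq_0$ and $\Sq_1$ are uniformly convex. Then so is $K$, being a quotient of $A_0\oplus_2A_1$.

Let $\D$ be the open unit disc, $m$ the normalized Lebesgue measure on $\T=\partial\D$, and
\[
P_\lambda(\zeta)=\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}
=\frac{(1-|\lambda|^2)\,\zeta}{(\zeta-\lambda)(1-\bar\lambda\zeta)}
\qquad(\lambda\in\D,\ \zeta\in\T)
\]
the Poisson kernel. The Hardy space $H^2(K)$ consists of the $F\in L^2(m;K)$ whose Fourier coefficients of negative index vanish. Such an $F$ extends analytically to $\D$ by $F(\lambda)=\int FP_\lambda\,dm$. As in the scalar case (compose with linear functionals), if $h$ is a scalar function analytic near $\overline\D$, then $hF\in H^2(K)$ and $(hF)(\lambda)=h(\lambda)F(\lambda)$; and if $F(\mu)=0$ for some $\mu\in\D$, then $F/(\zeta-\mu)\in H^2(K)$.

Fix an analytic map $\tau$ from a neighbourhood of $\overline\D$ into $\St$. Our function space is
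\[
\F=\{F\in H^2(K):TF=e^{\tau}F\text{ a.e. on }\T\},
\]
a closed subspace of $H^2(K)$. It carries the mutually equivalent, uniformly convex norms
\[
\|F\|_\lambda=\Big(\int_\T\|F\|_K^2\,P_\lambda\,dm\Big)^{1/2},\qquad\lambda\in\D.
\]

Evaluation at $\lambda\in\D$ maps $\F$ boundedly into $E_{\tau(\lambda)}$. It is onto by Lemma \ref{lem:eigen}, because $\zeta\mapsto J_{\tau(\zeta)}a$ belongs to $\F$ for every $a\in H$. Let $Y_\lambda$ be $E_{\tau(\lambda)}$ with the quotient norm
\[
|u|_\lambda=\inf\{\|F\|_\lambda:F\in\F,\ F(\lambda)=u\}.
\]
By the open mapping theorem and Lemma \ref{lem:eigen},
\begin{equation}\label{eq:iso}
Y_\lambda\text{ is isomorphic to }\X^{(2)}_{\tau(\lambda)}.
\end{equation}
A nonempty closed convex set in a uniformly convex Banach space has a unique element of least norm. So the infimum is attained at a unique function $\Gamma_\lambda(u)$. We say that $F\in\F$ is \emph{optimal at} $\lambda$ if $\|F\|_\lambda=|F(\lambda)|_\lambda$, that is, if $F=\Gamma_\lambda(F(\lambda))$.

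\begin{lemma}\label{lem:optimal}
If $F\in\F$ is optimal at $\lambda\in\D$, then it is optimal at every $\mu\in\D$, and $\|F\|_\mu=\|F\|_\lambda$.
\end{lemma}

\begin{proof}
Let $\mu\ne\lambda$, and let $G\in\F$ satisfy $G(\mu)=F(\mu)$. Choose $t>0$ so that $\varphi=tP_\mu/P_\lambda\le1$ on $\T$. For some constant $c>0$,
\[
\varphi(\zeta)=c\,\frac{(\zeta-\lambda)(1-\bar\lambda\zeta)}{(\zeta-\mu)(1-\bar\mu\zeta)}.
\]
Since $G-F$ vanishes at $\mu$, the function $\varphi\,(G-F)$ belongs to $\F$, and it vanishes at $\lambda$. Thus $(1-\varphi)F+\varphi G$ lies in $\F$ and agrees with $F$ at $\lambda$. By optimality and the convexity of $\|\cdot\|_K^2$,
\begin{align*}
\|F\|_\lambda^2
&\le\int_\T\big((1-\varphi)\|F\|_K^2+\varphi\|G\|_K^2\big)P_\lambda\,dm\\
&=\|F\|_\lambda^2+t\big(\|G\|_\mu^2-\|F\|_\mu^2\big).
\end{align*}
Hence $\|F\|_\mu\le\|G\|_\mu$, and $F$ is optimal at $\mu$.

In particular $F$ is optimal at $0$. So, for $n\ge1$ and $\alpha\in\C$,
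\[
\|F\|_0^2\le\|(1+\alpha\zeta^n)F\|_0^2
=(1+|\alpha|^2)\|F\|_0^2+2\Real\Big(\alpha\int_\T\zeta^n\|F\|_K^2\,dm\Big).
\]
Letting $\alpha\to0$ in every direction shows that the last integral is zero. The real function $\|F\|_K^2$ is therefore constant a.e.\ on $\T$, and $\|F\|_\mu$ does not depend on $\mu$.
\end{proof}

\section{Daher's Theorem}

\begin{theorem}\label{thm:main}
Let $\Sq_0,\Sq_1$ be uniformly convex sequence structures on the spaces of a compatible couple $(X_0,X_1)$.
\begin{enumerate}
\item For every $\tau$ as above and all $\lambda,\mu\in\D$, the map $U_{\lambda,\mu}(u)=\Gamma_\lambda(u)(\mu)$ is a uniform homeomorphism of $S_{Y_\lambda}$ onto $S_{Y_\mu}$, with inverse $U_{\mu,\lambda}$.
\item For all $z,w\in\St$, the unit spheres of $\X_z^{(2)}$ and $\X_w^{(2)}$ are uniformly homeomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $u\in S_{Y_\lambda}$ and $F=\Gamma_\lambda(u)$. By Lemma \ref{lem:optimal}, $|F(\mu)|_\mu=\|F\|_\mu=1$ and $\Gamma_\mu(F(\mu))=F$. So $U_{\lambda,\mu}$ maps $S_{Y_\lambda}$ into $S_{Y_\mu}$, and $U_{\mu,\lambda}U_{\lambda,\mu}$ is the identity. By symmetry, it remains only to show that $U_{\lambda,\mu}$ is uniformly continuous.

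Let also $v\in S_{Y_\lambda}$ and $G=\Gamma_\lambda(v)$. Then $\|F\|_\lambda=\|G\|_\lambda=1$ and
\[
\Big\|\frac{F+G}2\Big\|_\lambda\ge\Big|\frac{u+v}2\Big|_\lambda\ge1-\frac{|u-v|_\lambda}2 .
\]
By uniform convexity, $\|F-G\|_\lambda\to0$ uniformly as $|u-v|_\lambda\to0$. This suffices, since
\[
|F(\mu)-G(\mu)|_\mu\le\|F-G\|_\mu\le\max_\T\,(P_\mu/P_\lambda)^{1/2}\,\|F-G\|_\lambda .
\]

(2) Take a conformal map $\tau_0$ of $\D$ onto $\St$ and put $\tau(\zeta)=\tau_0(r\zeta)$, with $r<1$ so close to $1$ that $z=\tau(\lambda)$ and $w=\tau(\mu)$ for some $\lambda,\mu\in\D$. Any isomorphism $L$ between Banach spaces gives a bi-Lipschitz bijection $x\mapsto Lx/\|Lx\|$ between their spheres. Now combine (1) with \eqref{eq:iso}.
\end{proof}

The theorem applies to every Daher couple, and so to the real, complex, Rademacher and James-type examples of \cite[Section 5]{Co}.

\subsection{Why the function space had to change}\label{sec:example}

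The space $\mathcal H^2_\pi$ used in \cite{Co} consists of the functions $z\mapsto\delta_za$, with norm $\|a\|_H$. The map of \cite[Theorem 5.6]{Co} is therefore $V_{z,w}(x)=\delta_wa$, where $a$ is the element of least norm in $H$ with $\delta_za=x$.

Take $X_0=(\C,|\cdot|)$, $X_1=(\C,\sqrt e\,|\cdot|)$ and $\Sq_j=\ell^2(\Z;X_j)$. This is a Daher couple, and $H$ is the Hilbert space with
\[
\|a\|_H^2=\sum_{k\in\Z}(1+e^{2k+1})|a_k|^2.
\]
We have $\delta_za=\langle a,h_z\rangle$, where $h_z=\big(e^{k\bar z}/(1+e^{2k+1})\big)_k$. The element of least norm representing $x$ is $xh_z/\|h_z\|_H^2$. Thus $\|x\|_{z,2}=|x|/\|h_z\|_H$ and
\[
\|V_{z,w}(x)\|_{w,2}=\frac{|\langle h_z,h_w\rangle|}{\|h_z\|_H\|h_w\|_H}\,\|x\|_{z,2}.
\]
If $e^z\ne e^w$, for instance if $z$ and $w$ are distinct real numbers, then $h_z$ and $h_w$ are not proportional. The fraction is then less than $1$, and $V_{z,w}$ does not map sphere to sphere. Normalizing does not repair it, since for $z=\frac12$ and $w=\frac12+\pi i$,
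\[
\langle h_z,h_w\rangle=\sum_{k\in\Z}\frac{(-1)^ke^k}{1+e^{2k+1}}=0,
\]
the terms of index $k$ and $-1-k$ cancelling each other. In this case $V_{z,w}=0$.

The faulty step is in the proof of \cite[Lemma 5.2]{Co}, where a weight $e^{-nz}$ is cancelled against factors $e^{kz}$ inside a sum over $k\le n$. We make no claim about a modulus of continuity common to all $z,w\in\St$, which \cite[Proposition 5.7]{Co} derives from the maps $V_{z,w}$.

\section{Final remarks}\label{sec:final}

Daher needed only one endpoint to be uniformly convex. The same holds here.

\begin{proposition}
Theorem \ref{thm:main} remains true if only one of $\Sq_0$, $\Sq_1$ is uniformly convex.
\end{proposition}

\begin{proof}
The hypothesis served only to make $(\F,\|\cdot\|_\lambda)$ uniformly convex, so we check that it still is. In a normed space $Z$ put
\[
\Delta_Z(x,y)=\tfrac12\|x\|^2+\tfrac12\|y\|^2-\big\|\tfrac{x+y}2\big\|^2\ \ge\ \tfrac14\big(\|x\|-\|y\|\big)^2.
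\]
Then $Z$ is uniformly convex if and only if for each $\varepsilon>0$ there is $C>0$ with
\begin{equation}\label{eq:uc}
\|x-y\|^2\le\varepsilon\big(\|x\|^2+\|y\|^2\big)+C\Delta_Z(x,y)\qquad(x,y\in Z).
\end{equation}
Sufficiency is clear. If \eqref{eq:uc} fails for some $\varepsilon$ and all $C$, there are $x_n,y_n$ with $\|x_n\|^2+\|y_n\|^2=2$, $\|x_n-y_n\|^2>2\varepsilon$ and $\Delta_Z(x_n,y_n)\to0$. Then $\|x_n\|$, $\|y_n\|$ and $\|(x_n+y_n)/2\|$ all tend to $1$, so $Z$ is not uniformly convex.

Suppose that $A_0=\Sq_0$ is uniformly convex, and let $b=\max_\T\Real\tau<1$. Take $s\in\tau(\T)$ and $u=p+q$, $u'=p'+q'$ in $E_s$, with $p,p'\in A_0$ and $q,q'\in A_1$. Put $N=\|p\|_{A_0}^2+\|p'\|_{A_0}^2+\|q\|_{A_1}^2+\|q'\|_{A_1}^2$. Since $u-u'$ is fixed by $(e^sT^{-1})^n$, for $n\ge1$ we have
\[
\|u-u'\|_K^2\le e^{2n}\|p-p'\|_{A_0}^2+2e^{-2n(1-b)}N.
\]
Given $\varepsilon>0$, fix $n$ with $2e^{-2n(1-b)}\le\varepsilon/2$, and apply \eqref{eq:uc} in $A_0$ with $\varepsilon e^{-2n}/2$ in place of $\varepsilon$. As
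\[
\Delta_{A_0}(p,p')\le\Delta_{A_0}(p,p')+\Delta_{A_1}(q,q')\le\tfrac N2-\big\|\tfrac{u+u'}2\big\|_K^2,
\]
we obtain
\[
\|u-u'\|_K^2\le\varepsilon N+Ce^{2n}\Big(\tfrac N2-\big\|\tfrac{u+u'}2\big\|_K^2\Big).
\]
Taking the infimum over the decompositions gives \eqref{eq:uc} in $E_s$, with a constant independent of $s\in\tau(\T)$. Functions in $\F$ take their value at $\zeta$ in $E_{\tau(\zeta)}$ for a.e.\ $\zeta\in\T$, so integration against $P_\lambda\,dm$ gives \eqref{eq:uc} in $(\F,\|\cdot\|_\lambda)$.

If it is $\Sq_1$ that is uniformly convex, exchange the roles of $A_0$ and $A_1$, and use $(e^{-s}T)^n$ and $\min_\T\Real\tau>0$.
\end{proof}

\end{document}
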